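\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\BB{\mathbb{B}}
\newcommand\EE{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\del{\delta}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\sig{\sigma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\sbt{\subset}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\cl}{\operatorname{cl}}

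\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Completeness of translates along sets of positive density]
{Completeness of translates in $L^p(\R)$ \\
along perturbed sets of positive density \\ and perturbed primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set $\Lambda\subset\mathbb{R}$ is \emph{$p$-generating} if $L^p(\mathbb{R})$
is spanned by the $\Lambda$-translates of one function. For $p\le 2$ no set of
integers has this property. We prove that (i) if $A$ is an arbitrary set of
positive integers of positive upper density, then every perturbation
$\{n+\alpha_n : n\in A\}$, $0\ne\alpha_n\to0$, is $p$-generating for all $p>1$;
(ii) no weaker lower bound on the counting function of $A$ suffices; and
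(iii) the conclusion nevertheless holds for the set of primes. These results
are new also for $p=2$. We further show that a uniformly discrete set of
positive upper density can fail to be $p$-generating, $p>1$, only if it has a
nilpotent structure, and we give a sufficient condition of Weyl type for the
completeness of translates in $\ell^p(\mathbb{Z})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $1\le p<\infty$. A discrete set $\Lam\sbt\R$ is said to be
\emph{$p$-generating} when the system
\[
\{g(x-\lam)\},\quad \lam\in\Lam,
\]
is complete in $L^p(\R)$ for at least one choice of $g\in L^p(\R)$.

For $p=1$ and for $p>2$ this is only a matter of size. In the first case the
criterion is infinite Beurling--Malliavin density \cite{BOU06}, and in the
second it is unboundedness \cite{FOSZ14}, see also \cite{AO96}. No criterion is
known for $1<p\le2$, where arithmetic enters. The integers are not
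$2$-generating, and yet Olevskii \cite{Ole97} discovered that the set
$\{n+\al_n : n\in\Z\}$ is $2$-generating as soon as $0\ne\al_n\to0$. The book
\cite{OU16} gives an account of this subject.

For $1<p<2$, particular perturbations of the integers were treated in
\cite{OU18} and \cite{Lev25}. Lev and Tselishchev \cite{LT25} then answered a
question from \cite{Ole97} by proving that every sequence
\begin{equation}\label{eq:ai}
\{n+\al_n : n=1,2,3,\dots\},\quad 0\ne\al_n\to0,
\end{equation}
is $p$-generating for all $p>1$. They also constructed $p$-generating sets which
are almost lacunary, and others which have only two gap lengths. More recently,
Schauder bases of translates were obtained in \cite{FLT26}, and related
completeness problems for exponentials were solved in \cite{BFLT26}.

\subsection{}
The uniformly discrete $p$-generating sets in these works, $p\le2$, either
follow a whole arithmetic progression or are constructed for the purpose. It is
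natural to ask how much of this structure is needed. How many points may be
deleted from \eqref{eq:ai}, in an arbitrary manner, before the conclusion is
lost?

The proof in \cite{LT25} approximates an exponential of frequency $a$ by
exponentials with frequencies $a+\nu,a+2\nu,\dots,a+L\nu$, where $L$ grows with
the required precision. Such progressions can be destroyed by deleting a set of
arbitrarily small upper density: for each $a\in\Z$ remove the numbers $a+jm_a$,
$j\ge1$, where $m_a$ grows fast with $|a|$. Szemer\'edi's theorem does not repair
this, since the starting point of the progression it supplies depends on $L$.

In spite of this, we shall see that any set of positive upper density is enough.

\section{Results}

\subsection{}
We call $\Lam$ \emph{$1^+$-generating} if there is one function
$g\in\bigcap_{1<p<\infty}L^p(\R)$ whose $\Lam$-translates are complete in all
the spaces $L^p(\R)$, $1<p<\infty$. The upper density of a set
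$A\sbt\N=\{1,2,\dots\}$ is $\limsup_{N\to\infty} \#(A\cap[1,N])/N$. Our main
result is the following.

\begin{thm}\label{thm:main}
Let $A\sbt\N$ have positive upper density, and let $\al_n$, $n\in A$, be nonzero
real numbers tending to zero. Then $\{n+\al_n : n\in A\}$ is $1^+$-generating.
\end{thm}

In particular, if a sequence $\lam_n=n+o(1)$ fails to be $p$-generating for some
$p>1$, then $\lam_n=n$ for all $n$ outside a set of density zero. No better
bound for the counting function of this exceptional set is possible:

\begin{thm}\label{thm:sharp}
Let $\omega(N)\to0$. There are a set $A\sbt\N$ with
$\#(A\cap[1,N])\ge\omega(N)N$ for all large $N$, and numbers $0\ne\al_n\to0$,
such that $\Z\cup\{n+\al_n : n\in A\}$ is not $p$-generating for any $p\le2$.
\end{thm}

Below positive density the answer thus depends on the arithmetic of $A$. For the
primes it is positive.

\begin{thm}\label{thm:primes}
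The conclusion of Theorem \ref{thm:main} holds when $A$ is the set of primes.
\end{thm}

\subsection{}
The method applies also to sets which are not close to $\Z$. Let $\Lam$ be
uniformly discrete, with distances between its points at least $a>0$. The
subsets of $\R$ with this separation form a compact metrizable space $\Xi$ under
vague convergence of counting measures. By a \emph{limit measure} of $\Lam$ we
mean a weak limit point of the measures $N^{-1}\sum_{n=1}^N\del_{\Lam-n}$ on
$\Xi$. It is invariant under the shift $\xi\mapsto\xi-1$.

We say that an ergodic shift-invariant measure on $\Xi$ is \emph{nil-covered} if
almost every $\xi$ is contained in a locally finite set $\Sigma(\xi)$ which is
measurable with respect to the maximal pro-nilfactor of the system (this factor
is recalled in Section \ref{sec:nil}). Informally, $\xi$ is then a subset of a
discrete set which is read off from orbits on nilmanifolds. Subsets of $\Z$ are
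the simplest example.

\begin{thm}\label{thm:nil}
If a uniformly discrete set $\Lam$ is not $1^+$-generating, then for each limit
measure of $\Lam$, almost all its ergodic components are nil-covered.
\end{thm}

As an application, the endpoints of a self-similar tiling of $\R$ with a
non-Pisot inflation factor form a $1^+$-generating set, see Section
\ref{sec:rem}.

For translates on $\Z$ we obtain a condition that involves linear phases only.

\begin{thm}\label{thm:weyl}
Let $A\sbt\N$. Suppose that along some sequence of $N$ tending to infinity,
\[
\frac{\#(A\cap[1,N])}{N}\to\del>0,\qquad
\frac1N\sum_{n\in A,\,n\le N}e^{2\pi in\theta}\to0
\quad\text{for each }\theta\in\R\setminus\Z.
\]
Then there is $g\in\bigcap_{p>1}\ell^p(\Z)$ whose $A$-translates are complete in
$\ell^p(\Z)$, $1<p<\infty$.
\end{thm}

\subsection{}
Let us describe the proof of Theorem \ref{thm:main}. We use a notion of
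approximation in which errors are disregarded on a set that is small in the
sense of $\ell^p$ norms of Fourier coefficients (Section \ref{sec:prel}). If
$e^{2\pi int}$, $n\in A$, can be approximated by the perturbed exponentials with
an error much smaller than $\al_n$, then a difference quotient produces
$te^{2\pi int}$. Repeating this yields all polynomials. Since $\al_n$ may decay
at any rate, we need \emph{arbitrary precision at a fixed frequency}, for most
of the frequencies in $A$. This is the content of Proposition \ref{prop:key}.

The main new tool is Lemma \ref{lem:sphere}. It approximates the constant
function on a torus of high dimension by polynomials whose frequencies lie on
prescribed spheres. These spheres can be realized inside the commutator subgroup
of a nilsystem. In Section \ref{sec:erg} we deduce that nilpotent structure of
higher step does not obstruct approximation by integer frequencies, so that only
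almost periodic structure matters. The latter is handled in Section
\ref{sec:bohr}, on the Bohr compactification of $\Z$. Theorems
\ref{thm:main}--\ref{thm:primes} are proved in Section \ref{sec:pert}, and
Theorems \ref{thm:nil} and \ref{thm:weyl} in Section \ref{sec:gen}.

\section{Preliminaries}\label{sec:prel}

\subsection{}
We write $e_\lam(t)=e^{2\pi i\lam t}$ and $\ft F(x)=\int F(t)e_{-x}(t)\,dt$. For
a smooth function $R$ on $\T^k=\R^k/\Z^k$, let $\|R\|_{A^p}$ be the $\ell^p$
norm of its Fourier coefficients, and let $\spec(R)$ be their support. This norm
is nonincreasing in $p$, is multiplicative on products of functions of separate
variables, and satisfies $\|RS\|_{A^p}\le\|R\|_{A^1}\|S\|_{A^p}$.

\begin{definition}
A trigonometric polynomial $R$ on $\T^k$ is \emph{$(p,\eps)$-small} if
\[
\|\gam-1\|_{A^p}<\eps,\qquad \|\gam R\|_{A^p}<\eps
\]
for some trigonometric polynomial $\gam$ on $\T^k$.
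\end{definition}

It makes no difference to allow smooth $\gam$. The use of such weights, and of
their dilates, is taken from \cite[Section 5]{LT25}; see also \cite{KO01},
\cite{NO09}.

Given $w=(w_1,\dots,w_k)$ with $w_i\in\Z^d$, put $n\cdot w=\sum n_iw_i$ and
$R_w(t)=R(w_1\cdot t,\dots,w_k\cdot t)$, $t\in\T^d$. If $R$ is $(p,\eps)$-small
then so is $R_w$, provided that $n\mapsto n\cdot w$ is injective on the spectra
of $\gam-1$ and $\gam R$. We then call $w$ \emph{generic} for $R$. This amounts
to finitely many conditions $n\cdot w\ne0$, with $n\in\Z^k\setminus\{0\}$.

\subsection{}
For $m\ge1$ define $p_m$ by $1/p_m=1-2^{-m}$, and abbreviate
$\|R\|_m=\|R\|_{A^{p_m}}$. Let $u$ be the convolution of $e^{-\pi t^2}$ with
$\one_{[-1/2,1/2]}$. For any $f$ such that $uf$ is a Schwartz function, set
\[
[f]_m=\Big(\sum_{n\in\Z}\ \sup_{|x-n|\le1/2}|\ft{uf}(x)|^{p_m}\Big)^{1/p_m}.
\]
These norms increase with $m$, and $[e_nf]_m=[f]_m$ for $n\in\Z$. By Young's
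inequality, for smooth functions $R,S$ on $\T$,
\begin{equation}\label{eq:young}
\|RS\|_m\le\|R\|_{m+1}\|S\|_{m+1},\qquad [Rf]_m\le\|R\|_{m+1}[f]_{m+1}.
\end{equation}
We also have
\begin{equation}\label{eq:dom}
\|\ft{uf}\|_{L^p(\R)}\le[f]_m\quad(p\ge p_m),\qquad \|R\|_m\le[R]_m,
\end{equation}
the latter because $\ft u(0)=1$ and $\ft u$ vanishes at the other integers.

Let $\cE$ be the linear span of the functions $t^ke_\lam(t)$, $k\ge0$,
$\lam\in\R$. Since $u$ and its derivatives have Gaussian decay, the Taylor
series of each $f\in\cE$ converges to $f$ in all the norms $[\,\cdot\,]_m$.

Denote by $U_m$ the set of $f\in\cE$ for which there is $\gam\in C^\infty(\T)$
with
\[
\|\gam-1\|_m<4^{-m},\qquad[\gam f]_m<4^{-m}.
\]
This set is preserved under multiplication by $e_n$, $n\in\Z$, and by scalars of
modulus at most one. Multiplying two weights and using \eqref{eq:young}, we get
\begin{equation}\label{eq:sum}
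U_{m+1}+U_{m+1}\sbt U_m.
\end{equation}
Hence for all $m$ and $K$ there is $m'$ such that $U_m$ contains every linear
combination of at most $K$ elements of $U_{m'}$ with coefficients bounded by $K$.

\subsection{}
Throughout the paper $V$ is the linear span of $\{e_\lam:\lam\in\Lam\}$, where
$\Lam$ is the set under consideration, and $\overline V=\bigcap_m(V+U_m)$. By
\eqref{eq:sum}, $\overline V$ is a linear subspace of $\cE$, closed under
convergence in all the norms $[\,\cdot\,]_m$. For $f\in\cE$ we define
\begin{align*}
S_m(f)&=\{n\in\Z : fe_n\in V+U_m\},\\
S^*_m(f)&=\{n\in\Z : cfe_n\in V+U_m\text{ for every scalar }c\}.
\end{align*}
Both sequences of sets decrease with $m$. The second one expresses approximation
with arbitrary precision.

\begin{lem}\label{lem:rule}
Given $f\in\cE$ and $m$, there are $p>1$ and $\eps>0$ with the following
property. Let $1-P$ be a $(p,\eps)$-small polynomial on $\T^k$. Then
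$f\cdot(1-P_\nu)\in U_{m+1}$ for every generic $\nu\in\Z^k$. Moreover, there is
$m'=m'(m,P)$ such that for all such $\nu$ and all $x\in\Z$,
\[
x+n\cdot\nu\in S_{m'}(f)\text{ for all }n\in\spec(P)
\quad\Longrightarrow\quad x\in S_m(f).
\]
\end{lem}

\begin{proof}
Take $p=p_{m+2}$ and $\eps=4^{-m-1}/(1+[f]_{m+2})$. The first claim follows from
\eqref{eq:young}. If $m'$ is large then the hypothesis of the implication gives
$fe_xP_\nu\in V+U_{m+1}$, and it remains to apply \eqref{eq:sum}.
\end{proof}

\subsection{}
The next lemma is a Baire category form of the inductive constructions of
generators in \cite{Lev25}, \cite{LT25}.

\begin{lem}\label{lem:baire}
If $\overline V$ contains all algebraic polynomials, then $\Lam$ is
$1^+$-generating. If $\Lam\sbt\Z$ and $\overline V$ contains $e_n$ for all
$n\in\Z$, then some $g\in\bigcap_{p>1}\ell^p(\Z)$ has $\Lam$-translates complete
in every $\ell^p(\Z)$, $1<p<\infty$.
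\end{lem}

\begin{proof}
The space $Y=\bigcap_{1<p<\infty}L^p(\R)$ is a separable Fr\'echet space, dense
in each $L^p(\R)$, and the functions $\ft w$, $w\in C_c^\infty(\R)$, are dense in
$Y$. For a nonempty open set $O\sbt Y$, consider those $g\in Y$ for which some
linear combination of $\Lam$-translates lies in $O$. They form an open set, and
by Baire's theorem it is enough to show that this set is dense.

Let $w,h\in C_c^\infty(\R)$, where $\ft h\in O$. The range of $w$ has zero area.
So by adding a small complex multiple of a cutoff function we may assume that
$w$ has no zeros on $\supp(h)$. Approximating $h/w$ in the $C^2$ norm on an
interval containing $\supp(w)$, we find a polynomial $f$ with $\ft{wf}\in O$.
Choose $P_m\in V$ and $\gam_m$ such that $\|\gam_m-1\|_m$ and
$[\gam_m(P_m-f)]_m$ are less than $4^{-m}$. By \eqref{eq:young},
$\gam_m\to1$ and $\gam_mP_m\to f$ in each of the norms $[\,\cdot\,]_l$. Since
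$w/u$ has an integrable Fourier transform, \eqref{eq:dom} shows that
\[
g_m:=\ft{\gam_mw}\to\ft w,\qquad \ft{\gam_mwP_m}\to\ft{wf}\qquad\text{in }Y.
\]
The function $\ft{\gam_mwP_m}$ is a combination of $\Lam$-translates of $g_m$,
so the first statement follows.

For the second one repeat the argument in $Y=\bigcap_{p>1}\ell^p(\Z)$, with
trigonometric polynomials $w,h,f$ on $\T$, using the second inequality in
\eqref{eq:dom}.
\end{proof}

\section{Approximation of the constant function with prescribed spectrum}

\subsection{}
We first record a way to remove a small proportion of frequencies.

\begin{lem}\label{lem:kill}
Let $0<\eta\le1$ and $B\sbt\{1,\dots,M\}$, $\#B\le\eta M$. There is a complex
measure $\sig$ on $[0,\eta/2]$ such that
\[
\int d\sig=1,\qquad\int e_b\,d\sig=0\quad(b\in B),\qquad
\|\sig\|\le(e/\eta)^{\eta M}.
\]
\end{lem}

\begin{proof}
Put $z=e^{\pi i/M}$, and let $\sig$ be the convolution of the measures
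$(\del_{1/(2M)}-z^b\del_0)/(1-z^b)$, $b\in B$. As $|1-z^b|\ge2b/M$, with $r=\#B$
we have $\|\sig\|\le M^r/r!\le(e/\eta)^{\eta M}$.
\end{proof}

\begin{definition}
A closed arc $I\sbt\T$ is \emph{$\del$-admissible} if the following holds for
every smooth $\chi$ supported in $I$, every $\eps>0$, and all sufficiently large
$L$. For each $J\sbt\{1,\dots,L\}$ with $\#J\ge\del L$, there is a polynomial
$P$ with $\spec(P)\sbt J$ and $\|\chi(1-P)\|_{A^1}<\eps$.
\end{definition}

The following is a finite version of classical completeness theorems for
sequences of positive density.

\begin{lem}\label{lem:arc}
\emph{(i)} For $0<\del\le1$, the arc $[-\del/100,\del/100]$ is
$\del$-admissible.

\emph{(ii)} Every closed arc $I\ne\T$ is $\del$-admissible for some $\del<1$.
\end{lem}

\begin{proof}
The $A^1$ norm is dominated by the $C^1$ norm. By Cauchy's estimates it suffices
to make $1-P$ tend to zero on a fixed complex neighborhood of the arc, as
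$L\to\infty$, uniformly in $J$.

(i) Let $r=\#J$. Take the divided difference of $y\mapsto e^{2\pi iyt}$ at the
nodes $J\cup\{0\}$, and multiply it by $\prod_{j\in J}(-j)$. The result has the
form $1-P(t)$ with $\spec(P)\sbt J$. By the Hermite--Genocchi formula, for
complex $t$ with $|t|\le\del/50$,
\[
|1-P(t)|\le\frac{(2\pi L|t|)^r}{r!}\,e^{2\pi L|t|}
\le\Big(\frac{2\pi e}{50}\,e^{2\pi/50}\Big)^r\le2^{-r}.
\]

(ii) Runge's theorem gives $P_0$ with spectrum in some set $\{1,\dots,L_0\}$,
such that $|1-P_0|<1/2$ on $I$, and hence on a complex neighborhood of $I$. Let
$\eta=1-\del$, and take $\sig$ from Lemma \ref{lem:kill} for $M=L$ and
$B=\{1,\dots,L\}\setminus J$. Define $P$ by
\[
1-P(t)=\int(1-P_0(t+s))^{\lfloor L/L_0\rfloor}\,d\sig(s).
\]
Then $\spec(P)\sbt J$. If $\eta$ is small enough, then on a smaller neighborhood
of $I$ we have $|1-P|\le(e/\eta)^{\eta L}\,2^{-\lfloor L/L_0\rfloor}\to0$.
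\end{proof}

A fixed smooth bump rescaled to width $h$ has $A^p$ norm $O(h^{1-1/p})$. Hence
for $p>1$ there are smooth functions which vanish on an arc and are arbitrarily
close to $1$ in the $A^p$ norm, and we obtain:

\begin{cor}\label{cor:ap}
For $p>1$ and $\eps>0$ there is a smooth $\chi$ with $\|\chi-1\|_{A^p}<\eps$,
supported in an arc which is $\del$-admissible for some $\del<1$. In particular,
$1-P$ is $(p,\eps)$-small for some polynomial $P$ on $\T$ with positive spectrum.
\end{cor}

The last assertion is also a consequence of \cite[Lemma 5.3]{LT25}.

\subsection{}
When only a small proportion of the frequencies is available, we compensate by
using several variables.

\begin{lem}\label{lem:tri}
Given $p>1$, $\eps>0$ and $0<\del\le1$, there are positive integers $r$,
$L_1,\dots,L_r$ and $M\ge2\max L_i$ with the following property. For any sets
$J_i\sbt\{1,\dots,2L_i\}$, $\#J_i\ge2\del L_i$, there is a polynomial $P$ on
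$\T^r$ such that $1-P$ is $(p,\eps)$-small, and every element of $\spec(P)$ has,
for some $i$, the form
\[
(n_1,\dots,n_i,0,\dots,0),\qquad n_i\in J_i,\quad |n_1|,\dots,|n_{i-1}|\le M.
\]
\end{lem}

\begin{proof}
Take smooth functions $\chi,\psi$ supported in a $\del$-admissible arc, with
$\int\psi=1$ and $\chi=1$ on $\supp(\psi)$. Since $p>1$, for a small $c>0$ we
have
\[
\|1-c\psi\|_{A^p}^p\le(1-c)^p+c^p\|\psi\|^p_{A^p}<1.
\]
So we can fix $r$ such that $\gam=1-\prod_{i=1}^r(1-c\psi(t_i))$ satisfies
$\|\gam-1\|_{A^p}<\eps$.

Given polynomials $P_i$ with spectra in $J_i$, let $E_i=\chi(1-P_i)$ and
$K_i=(1-\chi)(1-P_i)$, all considered as functions of $t_i$. Then
\[
1-\sum_{i=1}^rK_1\cdots K_{i-1}P_i=K_1\cdots K_r+\sum_{i=1}^rK_1\cdots K_{i-1}E_i.
\]
We have $\gam K_1\cdots K_r=0$, since $\gam(t)\ne0$ forces $t_i\in\supp(\psi)$
for some $i$. Now choose $L_i$, together with a polynomial $P_i$ for each
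possible $J_i$, successively for $i=1,\dots,r$. At step $i$ there are only
finitely many possible products $K_1\cdots K_{i-1}$, so admissibility lets us
ensure that $\|\gam K_1\cdots K_{i-1}E_i\|_{A^1}<\eps/r$ in all cases. We get $P$
from $\sum_iK_1\cdots K_{i-1}P_i$ on replacing each $K_l$ by its Fourier partial
sum of a sufficiently high order $M$.
\end{proof}

\subsection{}
In one variable, a proportion $\eta$ of missing frequencies limits the size of
the arc on which $1$ can be approximated. The point of the next lemma is that
$\eta$ \emph{does not depend on $\eps$}. We write $|n|^2=n_1^2+\dots+n_k^2$.

\begin{lem}\label{lem:sphere}
For every $p>1$ there is $\eta>0$ such that for each $\eps>0$ one can find $k$
and $M$ with the following property. If $J\sbt\{1,\dots,M\}$ and
$\#J\ge(1-\eta)M$, then there is a polynomial $P$ on $\T^k$ such that $1-P$ is
$(p,\eps)$-small and $|n|^2\in J$ for all $n\in\spec(P)$.
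\end{lem}

\begin{proof}
All norms of functions in this proof are $A^p$ norms. Take a smooth $\varphi$
with $\|\varphi\|<1/32$ which equals $1$ on an arc, and a smooth $R$ supported in
that arc, $\ft R(0)=1$. Put $K=1+\|\varphi R\|$. After replacing $\varphi$ and
$R$ by their Fourier partial sums of a high order $L$, we have
\begin{equation}\label{eq:three}
\|\varphi\|<\frac1{32},\qquad\|\varphi R\|<K,\qquad\|(1-\varphi)R\|<\frac1{64K}.
\end{equation}
Let $R^s=\sum_{|j|\le L}\ft R(j)e^{2\pi isj^2}e_j$. Fix $\eta>0$ so small that
$(e/\eta)^{\eta L^2}\le2$, and that \eqref{eq:three} holds with $R^s$ in place of
$R$ for $0\le s\le\eta/2$.

Choose $k$ with $2^{-k}<\eps$, and set $M=kL^2$. Lemma \ref{lem:kill}, applied to
the complement of $J$, gives a measure with $\|\sig\|\le2^k$. Define $P$ by
\[
1-P(t_1,\dots,t_k)=\int R^s(t_1)\cdots R^s(t_k)\,d\sig(s).
\]
The coefficient of the right hand side at $n$ is
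$\prod_i\ft R(n_i)\cdot\int e_{|n|^2}\,d\sig$. Hence the spectrum of $P$ is as
required.

For $E\sbt\{1,\dots,k\}$ let
$\varphi_E=\prod_{i\in E}\varphi(t_i)\prod_{i\notin E}(1-\varphi(t_i))$. These
$2^k$ functions sum up to $1$. Put $\gam=\sum_{\#E\le k/2}\varphi_E$. Using
\eqref{eq:three} and $\|1-\varphi\|\le2$ we get
\[
\|1-\gam\|\le2^k\Big(\frac2{32}\Big)^{k/2}=2^{-k},\qquad
\|\gam(1-P)\|\le\|\sig\|\cdot2^k\Big(\frac K{64K}\Big)^{k/2}\le2^{-k}.\qedhere
\]
\end{proof}

\section{Return times and the Kronecker factor}\label{sec:erg}

\subsection{}
For $S\sbt\Z^2$, let $\cl_p(S)$ be the set of $w\in\Z^2$ such that for every
$\eps>0$ there is a polynomial $P$ on $\T^2$ with $\spec(P)\sbt S$ and with
$e_w-P$ being $(p,\eps)$-small. This set contains $S$, the operation commutes
with translations, and
\begin{equation}\label{eq:idem}
\cl_p(\cl_p(S))=\cl_p(S).
\end{equation}
To see \eqref{eq:idem}, let $R$ be $(p,\eps)$-small with weight $\gam$, let $c$ be
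a scalar, and let $R'$ be $(p,\eps')$-small with weight $\gam'$. Then
\begin{gather*}
\|\gam\gam'-1\|_{A^p}\le\|\gam-1\|_{A^p}+\eps'\|\gam\|_{A^1},\\
\|\gam\gam'(R+cR')\|_{A^p}\le\|\gam R\|_{A^p}
+\eps'\big(\|\gam R\|_{A^1}+|c|\,\|\gam\|_{A^1}\big).
\end{gather*}
So $R+cR'$ is still $(p,\eps)$-small if $\eps'$ is small enough. This allows us
to replace the frequencies from $\cl_p(S)$, one at a time, by frequencies
from $S$.

This section is devoted to the following result.

\begin{thm}\label{thm:erg}
Let $T^w$, $w\in\Z^2$, be an ergodic measure preserving action on a standard
probability space $X$, and let $\cK$ be the $\sig$-algebra generated by its
eigenfunctions. Let $A\sbt X$ be measurable, and $A_x=\{w:T^wx\in A\}$. Then for
almost every $x$ with $\EE(\one_A|\cK)(x)>0$, we have $0\in\cl_p(A_x)$ for all
$p>1$.
\end{thm}

\subsection{}\label{sec:nil}
We need some known facts about a single invertible ergodic transformation $T$ of
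a standard probability space with measure $\mu$. Its \emph{maximal pro-nilfactor}
$\cZ$ is the join of its Host--Kra factors.

\begin{enumerate}
\item[(N1)] The factor $\cZ$ contains the eigenfunctions of $T$, and it is
preserved by all automorphisms commuting with $T$. For bounded $f_0,\dots,f_L$,
the limit of $N^{-1}\sum_{\nu=1}^N\int\prod_jf_j(T^{j\nu}x)\,d\mu$ exists, and
does not change when each $f_j$ is replaced by $\EE(f_j|\cZ)$
\cite{HK05}, \cite{Zie07}.

\item[(N2)] The factor $\cZ$ is the inverse limit of a sequence of ergodic
nilsystems $Y_i$. Each of them is the translation by an element $\tau$ on a
compact quotient $G/\Gam$, where $\Gam$ is discrete and $G$ is a nilpotent Lie
group, acting faithfully and generated by $\tau$ and its identity component. The
maps $Y_{i+1}\to Y_i$ are equivariant with respect to continuous surjective
homomorphisms of these groups. The terms $G_j$, $j\ge2$, of the lower central
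series are closed and connected, $\Gam\cap G_j$ is cocompact in $G_j$, and the
Kronecker factor of $G/\Gam$ is $G/G_2\Gam$. See \cite{HK05} and
\cite[Chapters 10, 11, 13, 16]{HK18}.

\item[(N3)] Let a nilpotent Lie group $H$ be generated by its identity component
and by finitely many commuting elements, and let $\Delta\sbt H$ be a discrete
cocompact subgroup. If these elements act ergodically on $H/[H,H]\Delta$, then
their action on $H/\Delta$ is uniquely ergodic \cite{Lei05}, see also
\cite[Section 4]{BHK05}.
\end{enumerate}

We also use Szemer\'edi's theorem in a uniform form, which follows by the
averaging argument of Varnavides \cite{Var59}. Given $L$ and $\del>0$ there are
$c>0$ and $N_0$, independent of the system, such that
\begin{equation}\label{eq:sz}
\frac1N\sum_{\nu=1}^N\mu\Big(\bigcap_{|j|\le L}T^{-j\nu}D\Big)\ge c
\qquad\text{if }\mu(D)\ge\del,\ N\ge N_0.
\end{equation}

\begin{lem}\label{lem:aprec}
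Let $C$ be measurable. For almost every $x$ with $\EE(\one_C|\cZ)(x)>0$, and for
every $L$, there is $\nu\ge1$ such that $T^{j\nu}x\in C$, $1\le j\le L$.
\end{lem}

\begin{proof}
Let $D$ be the set of such $x$ for which the conclusion fails, with a given $L$.
If $\mu(D)>0$, then $\EE(\one_D|\cZ)$ and $\EE(\one_C|\cZ)$ both exceed a positive
constant on a set of positive measure. By (N1) and \eqref{eq:sz}, the set
$D\cap T^{-\nu}C\cap\dots\cap T^{-L\nu}C$ is nonempty for some $\nu\ge1$, contrary
to the definition of $D$.
\end{proof}

\subsection{}
By a \emph{commutator flow} we mean a flow $g^s$, $s\in\R$, on the inverse limit
in (N2), which acts on each $Y_i=G/\Gam$ by a one-parameter subgroup of $G_2$. It
preserves the measure and fixes every eigenfunction of $T$. The homomorphisms in
(N2) are surjective on the commutator subgroups, and so on their Lie algebras.
Hence, for any given $i$, every one-parameter subgroup of $G_2$ comes from a
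commutator flow.

Such a flow need not commute with $T$. Still, it has the following recurrence
property. The proof is a several variable version of the description of
arithmetic progressions in nilsystems in \cite{Zie05}, \cite[Section 5]{BHK05};
compare \cite{Lei10}.

\begin{lem}\label{lem:quad}
Let $g^s$ be a commutator flow, $\theta\in\R$, $F=\{-L,\dots,L\}^k$, and let
$D\in\cZ$ have positive measure. Then the vectors $\nu\in\N^k$ for which
\[
\mu\Big(\bigcap_{n\in F}T^{-n\cdot\nu}\,g^{\theta|n|^2}D\Big)>0
\]
cannot be covered by finitely many hyperplanes.
\end{lem}

\begin{proof}
For bounded $\cZ$-measurable functions $f_n$ consider
\begin{equation}\label{eq:lim}
\lim_{N\to\infty}N^{-k}\sum_{\nu\in\{1,\dots,N\}^k}
\int\prod_{n\in F}f_n(T^{n\cdot\nu}x)\,d\mu(x).
\end{equation}
We show that the limit exists and is unchanged when $f_n$ is replaced by
$f_n\circ g^{-\theta|n|^2}$. This is enough, since for $f_n=\one_D$ the limit is
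positive, by $k$ successive applications of \eqref{eq:sz}. By approximation in
$L^1$ we may assume that the $f_n$ are continuous functions on one nilsystem
$G/\Gam$ from (N2).

Set $G_0=G_1=G$. Let $\cP$ be the group of polynomial maps $\Z^k\to G$ adapted to
the lower central series. Its elements have unique Taylor expansions
$q(n)=\prod_\al h_\al^{\binom n\al}$, $h_\al\in G_{|\al|}$, where the
multi-indices are ordered by their degree $|\al|$, see
\cite[Appendix B]{GTZ12}. Thus $\cP$ is a nilpotent Lie group, and the
$\Gam$-valued maps form a discrete cocompact subgroup $\Delta$. Since $G_j$ is
connected for $j\ge2$, the group $\cP$ is generated by its identity component
and the commuting elements
\begin{equation}\label{eq:gens}
n\mapsto\tau,\quad n\mapsto\tau^{n_1},\quad\dots,\quad n\mapsto\tau^{n_k}.
\end{equation}

Let $\cP_j$ be the subgroup of $G_j$-valued maps. We claim that
$[\cP,\cP]=\cP_2$. For $j\ge2$ the group $G_j$ is divisible, so modulo
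$\cP_{j+1}$ the group $\cP_j$ is generated by the maps $[a,b]^{n^\al}$ with
$a\in G$, $b\in G_{j-1}$, $|\al|\le j$. Write $\al=\beta+\beta'$, where
$|\beta|\le1$ and $|\beta'|\le j-1$. Then $[a,b]^{n^\al}$ agrees modulo
$\cP_{j+1}$ with the commutator of the elements $a^{n^\beta}$ and
$b^{n^{\beta'}}$ of $\cP$. Downward induction on $j$ gives
$\cP_2\sbt[\cP,\cP]$, and the reverse inclusion is clear.

Therefore $\cP/[\cP,\cP]\Delta=(G/G_2\Gam)^{k+1}$, and each element in
\eqref{eq:gens} rotates its own coordinate ergodically. By (N3) the action of
these elements on $\cP/\Delta$ is uniquely ergodic. Apply this to the orbit of a
constant map $n\mapsto a$, and integrate over $a\Gam$. We find that the limit
\eqref{eq:lim} equals the integral of $\prod_nf_n(q(n)\Gam)$ against the Haar
measure of $\cP/\Delta$. This measure is invariant under the element
$n\mapsto g^{-\theta|n|^2}$, which belongs to $\cP$ because $g^{-\theta}\in G_2$.
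\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}

\subsubsection{}
It is enough to treat each $p=p_m$ separately. Let $C=\{x:0\in\cl_p(A_x)\}$. This
is a measurable set containing $A$, and the theorem follows once we show that
$C\in\cK$ up to a null set. We have $C_x=\cl_p(A_x)$. Hence by \eqref{eq:idem},
the complement of $C$ is the union over $\eps>0$ of the sets
\[
D_\eps=\{x:\text{there is no $P$ with $\spec(P)\sbt C_x$ such that $1-P$ is
$(p,\eps)$-small}\}.
\]

\subsubsection{}
We pass to a single transformation, by an argument of the kind used in
\cite{PS71}. The group $\Z\times\R$ acts ergodically on $\wt X=X\times[0,1)$: the
element $(a,b)$ sends $(x,y)$ to $(T^{(a,\lfloor y+b\rfloor)}x,\{y+b\})$. Let
$\wt T$ be the action of $(1,\beta)$, and consider the map
$(\xi_1,\xi_2)\mapsto\xi_1+\beta\xi_2$ from the dual group $\T\times\R$ to $\T$.
Level sets of two such maps, with different $\beta$, have countable
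intersection. So for all but countably many $\beta$, every level set is null for
the continuous part of the maximal spectral type. After countably many further
exclusions, the kernel contains no nontrivial eigenvalue. For such a $\beta$,
which we now fix, $\wt T$ is ergodic and its eigenfunctions lie in the closed
span of the eigenfunctions of $\Z\times\R$. It thus suffices to prove that
$\wt C=C\times[0,1)$ is measurable with respect to the Kronecker factor of
$\wt T$.

Let $\cZ$ be the maximal pro-nilfactor of $\wt T$. Below, $I$ denotes one of the
four quarters of $[0,1)$. As $e^{2\pi iy}$ is an eigenfunction, the set
$X\times I$ belongs to $\cZ$ and is preserved by commutator flows.

Suppose that $\wt T^{n\cdot\nu}(x,y)\in X\times I$ for all $n$ in a box
$F\sbt\Z^k$ containing $0$. Then the increments of
$\lfloor y+(n\cdot\nu)\beta\rfloor$ in the $i$'th direction, within $F$, are all
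equal to the integer $a_i$ nearest to $\nu_i\beta$. Hence, with
$w_i=(\nu_i,a_i)$,
\begin{equation}\label{eq:lin}
\text{the first coordinate of $\wt T^{n\cdot\nu}(x,y)$ is $T^{n\cdot w}x$},
\qquad n\in F.
\end{equation}
Note that $w$ is generic for a given polynomial whenever $\nu$ is.

\subsubsection{}
Apply Lemma \ref{lem:aprec} to each of the sets $C\times I$, and use
\eqref{eq:lin}. For almost every $(x,y)$ at which
$\EE(\one_{\wt C}|\cZ)>0$, the set $C_x$ contains arbitrarily long progressions
$w,2w,\dots,Lw$, $w\ne0$. By Corollary \ref{cor:ap} such an $x$ lies in no
$D_\eps$, and so $x\in C$. This shows that $\wt C\in\cZ$. Since $\cZ$ is
invariant under the action of $\Z^2$, the sets $D_\eps\times I$ belong to $\cZ$ as
well. From now on we regard all these sets as Borel subsets of the inverse limit
in (N2).

\subsubsection{}
Fix a commutator flow $g^s$. Take $\eta$ from Lemma \ref{lem:sphere}, and
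$0<\eta'<1$ with $\eta'\log(e/\eta')<\eta$. Let $H$ be the set of points $z$ such
that for some rational $r\ne0$, the set
\[
E=\{s\in[0,1]:g^{rs}z\notin\wt C\}
\]
has measure less than $\eta'$. We claim that $H\sbt\wt C$ up to a null set.

If not, then $H\cap(D_\eps\times I)$ has positive measure for some $\eps$ and
$I$. Let $k,M$ correspond to this $\eps$ in Lemma \ref{lem:sphere}. For $z\in H$
and for $s$ uniformly distributed on $[0,1/M]$, the expected number of
$j\in\{1,\dots,M\}$ with $js\in E$ is at most
\[
\sum_{j=1}^M\min(1,\eta'M/j)\le M\eta'\log(e/\eta')<\eta M.
\]
So for a set of $\theta\in\R$ of positive measure, $g^{j\theta}z\in\wt C$ for at
least $(1-\eta)M$ values of $j$. By Fubini's theorem there are $\theta$ and
$J\sbt\{1,\dots,M\}$, $\#J\ge(1-\eta)M$, such that the set
\[
D=\{z\in D_\eps\times I: g^{j\theta}z\in\wt C\text{ for all }j\in J\}
\]
has positive measure. Let $P$ be the polynomial given for $J$ by Lemma
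\ref{lem:sphere}, and let $F$ be a cube centered at $0$ that contains its
spectrum. By Lemma \ref{lem:quad} there is a generic $\nu$ such that
\[
\wt T^{n\cdot\nu}(x,y)\in g^{\theta|n|^2}D,\qquad n\in F,
\]
on a set of points $(x,y)$ of positive measure. All the sets on the right lie in
$X\times I$, and those with $n\in\spec(P)$ lie in $\wt C$. By \eqref{eq:lin},
$\spec(P_w)\sbt C_x$, while $1-P_w$ is $(p,\eps)$-small. But the case $n=0$ says
that $x\in D_\eps$. This contradiction proves the claim.

\subsubsection{}
For every $z$ the set $O=\{s:g^sz\in H\}$ is open, and contains all density points
of $\{s:g^sz\in\wt C\}$. By the claim, for almost every $z$ these two subsets of
$\R$ differ by a null set. A finite endpoint of a component of $O$ would then
belong to $O$, as we see by taking a small $r$ directed into the component. Hence
$O$ is either empty or all of $\R$. It follows that $\wt C$ is invariant under
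the flow, up to null sets.

This holds for all commutator flows. So for each $Y_i=G/\Gam$, the function
$\EE(\one_{\wt C}|Y_i)$ is invariant under the connected group $G_2$, and is
measurable with respect to the Kronecker factor by (N2). These functions converge
to $\one_{\wt C}$, which completes the proof. \qed

\section{Approximation with arbitrary precision}\label{sec:bohr}

\subsection{}
Fix a sequence of primes $N_l\to\infty$ and a nonprincipal ultrafilter $\cU$ on
$\N$. Limits in $l$ are taken along $\cU$. For $S\sbt\Z$ put
$d(S)=\lim\#(S\cap[1,N_l])/N_l$. The ratio of consecutive primes tends to $1$, so
any sequence of scales can be replaced by a sequence of primes without changing
the limits of averages of bounded sequences.

Let $\BB$ be the Bohr compactification of $\Z$, equipped with its Haar
probability measure on the Baire sets. For $S\sbt\Z$ there is a function
$0\le\rho_S\le1$ on $\BB$ such that
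\[
\int_\BB\rho_S\,\varphi=\lim\frac1{N_l}\sum_{n\in S\cap[1,N_l]}\varphi(n),
\qquad\varphi\in C(\BB).
\]
It is finitely additive in $S$, has integral $d(S)$, and
$\rho_{S+h}(x)=\rho_S(x-h)$.

We fix $f\in\cE$, abbreviate $S_m=S_m(f)$, $S_m^*=S_m^*(f)$, and set
\[
\rho=\inf_m\rho_{S_m},\qquad\Om=\{x\in\BB:\rho(x)>0\}.
\]

\begin{prop}\label{prop:key}
For each $m$ there is an open set $O^*\sbt\BB$, containing almost every point of
$\Om$, such that $O^*\cap\Z\sbt S_m^*$. If $\Om$ has full measure, then
$S_m^*=\Z$.
\end{prop}

The proof requires three lemmas.

\subsection{}
The first one says that the sets $S_m$ are almost periodic in the limit. We
deduce it from Theorem \ref{thm:erg} by letting a randomly chosen copy of $\Z^2$
act on an ultraproduct. For related devices see \cite{TZ10}, \cite{Sze12}.

\begin{lem}\label{lem:ap}
For every $\eta>0$ there is a neighborhood $B$ of $0$ in $\BB$ such that
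\[
\inf_{m'}d\big(S_{m'}\setminus(S_m-h)\big)<\eta
\qquad\text{for all $m$ and all }h\in B\cap\Z.
\]
\end{lem}

\begin{proof}
Let $X$ be the ultraproduct of the groups $\Z/N_l\Z$, with the Loeb probability
measure \cite{Loe75}. We represent its points by sequences $x=(x_l)$,
$1\le x_l\le N_l$. Let $S\sbt X$ consist of those $x$ such that for every $m$ we
have $x_l\in S_m$ for $\cU$-almost all $l$. The infimum in the lemma is at most
the measure of $S\setminus(S-h)$.

By a character of $X$ we mean a limit of characters of $\Z/N_l\Z$. We will show
that $\one_S$ belongs to their closed span in $L^2(X)$. This is sufficient: each
character is an eigenfunction of the translation by $1$, so we will have
\[
\|\one_S-\one_{S-h}\|_2^2=\sum_jc_j|e^{2\pi ih\theta_j}-1|^2,
\qquad c_j\ge0,\quad\sum_jc_j\le1,
\]
and this extends to a continuous function of $h\in\BB$.

The characters form a group, so the projection on their closed span is a
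conditional expectation. Let $F$ be $\one_S$ minus its projection. Then $F$ is
almost everywhere the limit of real functions $F_l$ on $\Z/N_l\Z$, $|F_l|\le1$.
As $F$ is orthogonal to all characters,
$\eps_l:=\max|\ft F_l|+1/N_l\to0$, where the Fourier transform is defined by an
average. Our goal is $F=0$.

Put $H_l=\lceil N_l\sqrt{\eps_l}\,\rceil$, so that $H_l\to\infty$ and
$H_l/N_l\to0$. Let $\nu\in\N^2$ be the sum of two independent random vectors,
uniformly distributed on $\{1,\dots,H_l\}^2$. The density of its distribution on
$(\Z/N_l\Z)^2$ has Fourier coefficients with $\ell^1$ norm
$(N_l/H_l)^2\le1/\eps_l$. Consider the nonnegative quantity
\[
\Phi_{K,l}(\nu)=K^{-8}\sum_{h_0,h_1,h_0',h_1'\in\{1,\dots,K\}^2}\
\frac1{N_l}\sum_x\prod_{a,b\in\{0,1\}}F_l\big(x+(h_a+h'_b)\cdot\nu\big).
\]
Suppose that $h_1-h_0$ and $h_1'-h_0'$ are linearly independent. As $N_l$ is a
large prime, $y=(h_1-h_0)\cdot\nu$ and $y'=(h_1'-h_0')\cdot\nu$ may be taken as
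coordinates on $(\Z/N_l\Z)^2$. The average over $x,y,y'$ of
\[
F_l(x)F_l(x+y)F_l(x+y')F_l(x+y+y'),
\]
multiplied by any character of $(y,y')$, is a sum over one frequency of products
of four shifted Fourier coefficients. By Parseval's identity its modulus is at
most $\eps_l^2$. So the expectation of the corresponding average over $x$ in
$\Phi_{K,l}(\nu)$ is at most $\eps_l$. The proportion of the remaining terms tends
to zero as $K\to\infty$. Choose $K_j$ for which this proportion is less than
$4^{-j}$.

For each fixed $J$ and $\cU$-almost all $l$, Markov's inequality now gives a value
of $\nu$ such that $\sum_{j\le J}2^j\Phi_{K_j,l}(\nu)\le3$, and $h\cdot\nu\ne0$ for
$0<|h|\le J$. (Each equality $h\cdot\nu=0$ has probability at most $1/H_l$.) By a
diagonal choice we obtain vectors $\nu^{(l)}$ which have these properties for
every $J$, for $\cU$-almost all $l$. They define a measure preserving action
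$T^hx=(x_l+h\cdot\nu^{(l)})$ of $\Z^2$ on $X$.

For almost every $x$ we have $0<\lim x_l/N_l<1$, so that for each fixed $h$ no
reduction modulo $N_l$ occurs in $T^hx$. For these $x$, Lemma \ref{lem:rule}
yields
\begin{equation}\label{eq:closed}
0\in\cl_p(\{h:T^hx\in S\})\text{ for all }p>1\quad\Longrightarrow\quad x\in S.
\end{equation}
Pass to the standard factor generated by $\one_S$ and $F$, and decompose it into
ergodic components. By \eqref{eq:closed} and Theorem \ref{thm:erg}, in almost every
component $\one_S$ lies in the closed span of the eigenfunctions.

On the other hand, let $\chi$ be a unimodular eigenfunction of a component,
$\chi\circ T^h=\lam(h)\chi$. Writing
\[
\int F\bar\chi=\int\bar\chi(x)\,K^{-4}\sum_{h,h'\in\{1,\dots,K\}^2}
F(T^{h+h'}x)\,\overline{\lam(h)\lam(h')}
\]
and applying the Cauchy--Schwarz inequality twice, we get
\[
\Big|\int F\bar\chi\Big|^4\le K^{-8}\sum_{h_0,h_1,h_0',h_1'}
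\int\prod_{a,b}F\circ T^{h_a+h_b'}.
\]
For $K=K_j$, the mean of the right hand side over all components is
$\lim_l\Phi_{K_j,l}(\nu^{(l)})\le3\cdot2^{-j}$. Hence in almost every component
$F$ is orthogonal to all eigenfunctions, and therefore to $\one_S$. Thus
$\|F\|_2^2=\int_XF\one_S=0$.
\end{proof}

\subsection{}
Next we pass from statements about density to statements about individual
integers.

\begin{lem}\label{lem:open}
For each $m$ there is an open set $O\sbt\BB$, containing almost every point of
$\Om$, such that $O\cap\Z\sbt S_m$.
\end{lem}

\begin{proof}
By taking a countable union, it is enough to cover $\{\rho>8\del\}$ up to a set
of measure $\del$, for each small $\del>0$. Take $p,\eps$ from Lemma
\ref{lem:rule}, and then $r,L_i,M$ from Lemma \ref{lem:tri}. The latter provides
finitely many polynomials $P$, so one value of $m'$ in Lemma \ref{lem:rule} serves
for all of them.

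We begin with an observation. The group $\BB$ is torsion free, and $j\BB$ is an
open subgroup of index $j$. Hence for $Y\sbt\Z$, $x\in\Z$, $j\ge1$, and a
continuous $\varphi\ge0$ with $\int\varphi=1$, the definition of $\rho_Y$ gives
\begin{equation}\label{eq:obs}
\lim\frac j{N_l}\sum_{1\le\nu\le N_l/j}\varphi(\nu)\one_Y(x+j\nu)
=\int_\BB\rho_Y(x+jy)\varphi(y)\,dy.
\end{equation}
Suppose that this is at least $6\del$ for all $L<j\le2L$. Then the corresponding
averages over the common range $\nu\le N_l/L$ have limits at least $3\del$.
Summing over $j$, we find arbitrarily large $\nu\in\supp(\varphi)$ such that
$x+j\nu\in Y$ for at least $2\del L$ of these $j$.

Now choose continuous probability densities $\varphi_r,\dots,\varphi_1$ on $\BB$,
in this order, with supports in smaller and smaller neighborhoods of $0$. We
make two requirements for each $i$. First, the inequalities
\begin{equation}\label{eq:seven}
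\int_\BB\rho(x+jy)\varphi_i(y)\,dy>7\del,\qquad L_i<j\le2L_i,
\end{equation}
should hold on $\{\rho>8\del\}$ outside a set of measure $\del/r$. This is
possible by the continuity of translation in $L^1(\BB)$. Second, all the sums
\begin{equation}\label{eq:h}
h=n_1\nu_1+\dots+n_{i-1}\nu_{i-1},\qquad|n_1|,\dots,|n_{i-1}|\le M,
\end{equation}
with $\nu_a\in\supp(\varphi_a)$, should lie in the neighborhood given by Lemma
\ref{lem:ap} for $\eta_i=\del/(M(2M+1)^r\|\varphi_i\|_\infty)$.

The left hand side of \eqref{eq:seven} is a convolution of a bounded function
with an integrable one, so it is continuous in $x$. Let $O$ be the open set where
all the inequalities \eqref{eq:seven} hold, and let $x\in O\cap\Z$.

We select integers $\nu_i\in\supp(\varphi_i)$ for $i=1,\dots,r$ in turn. Given
$\nu_1,\dots,\nu_{i-1}$, let $Y$ be the intersection of the sets $S_{m'}-h$ over
all $h$ in \eqref{eq:h}. By Lemma \ref{lem:ap},
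\[
\int_\BB(\rho-\rho_Y)_+\le\inf_{m''}d(S_{m''}\setminus Y)\le(2M+1)^r\eta_i.
\]
Replacing $\rho$ by $\rho_Y$ in \eqref{eq:seven} thus decreases the integral by
at most $j\|\varphi_i\|_\infty(2M+1)^r\eta_i\le\del$. By the observation, there is
an arbitrarily large $\nu_i\in\supp(\varphi_i)$ for which the set
$J_i=\{1\le j\le2L_i:x+j\nu_i\in Y\}$ has at least $2\del L_i$ elements.

Let $P$ correspond to $J_1,\dots,J_r$ in Lemma \ref{lem:tri}. Then
$x+n\cdot\nu\in S_{m'}$ for all $n\in\spec(P)$. If the $\nu_i$ increase fast
enough then $\nu$ is generic, and Lemma \ref{lem:rule} gives $x\in S_m$.
\end{proof}

\subsection{}
The gain in precision comes from two-dimensional progressions, in which a fixed
proportion of the points may be missing.

\begin{lem}\label{lem:grid}
For every $m$ there is $\eta=\eta(m)>0$ such that for each $c>0$ one can find
$L_1,L_2$ and $m'$ with the following property. Let $x,\nu_1,\nu_2\in\Z$,
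$\nu_1\nu_2\ne0$, and suppose that $x+j_1\nu_1+j_2\nu_2\in S_{m'}$ for all but at
most $\eta L_1L_2$ pairs $1\le j_1\le L_1$, $1\le j_2\le L_2$. Then
$cfe_x\in V+U_m$. The number $L_1$ may be taken arbitrarily large.
\end{lem}

\begin{proof}
By Corollary \ref{cor:ap} there are $\eta>0$ and a smooth $\chi$, supported in a
$(1-\sqrt\eta)$-admissible arc, with $\|\chi-1\|_{m+2}<4^{-m-2}$. Set
$\eps=4^{-m-2}/(1+c[f]_{m+3})$. Choose $L_2$ so that each subset of
$\{1,\dots,L_2\}$ of relative size at least $1-\sqrt\eta$ carries the spectrum of a
polynomial $Q$ with $\|\chi(1-Q)\|_{A^1}<\eps$. Let $K\ge1$ bound the $A^1$ norms of
these finitely many polynomials. Choose $L_1$ and a finite family of polynomials
in the same way, with $\eps/K$ in place of $\eps$.

For all but $\sqrt\eta L_2$ values of $j_2$ there are at most $\sqrt\eta L_1$
exceptional values of $j_1$. Take $Q$ with spectrum among these $j_2$. For each
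$j\in\spec(Q)$ take $P_j$ from the second family, with spectrum among the
nonexceptional $j_1$. We have
\[
1=\big(1-Q(\nu_2t)\big)+\sum_j\ft Q(j)e_{j\nu_2}(t)\big(1-P_j(\nu_1t)\big)
+\sum_j\ft Q(j)e_{j\nu_2}(t)P_j(\nu_1t).
\]
Multiply this by $cfe_x$. The first two terms then belong to $U_{m+2}$, with the
weights $\chi(\nu_2t)$ and $\chi(\nu_1t)$ respectively. The third belongs to
$V+U_{m+1}$ if $m'$ is large enough. We conclude by \eqref{eq:sum}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\subsubsection{}
Take $\eta$ from Lemma \ref{lem:grid}. Let $\theta:\BB\to\T^k$ be a continuous
homomorphism, and $B(s)=\{y:\|\theta(y)\|<s\}$, where $\|\cdot\|$ is the largest
distance of a coordinate from $\Z$. Such sets form a base of neighborhoods of
$0$. So, given $\del>0$, we can fix $\theta$ and $0<r<1/2$ such that
\begin{equation}\label{eq:inv}
|\Om\setminus(\Om-y)|\le\del\eta,\qquad y\in B(r),
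\end{equation}
where $|\cdot|$ is the Haar measure. If $D$ is the dimension of $\theta(\BB)$, then
$|B(s)|$ is comparable to $s^D$ for $0<s\le1$.

For $c=1,2,\dots$ let $L_1,L_2,m'$ be given by Lemma \ref{lem:grid}. Take
independent random elements $j_a$, uniform on $\{1,\dots,L_a\}$, and $\nu_a$,
uniform on $B(r/(2L_a))$, $a=1,2$. The distribution $\kappa_c$ of
$j_1\nu_1+j_2\nu_2$ is absolutely continuous and concentrated on $B(r)$.

\subsubsection{}
We claim that for each positive integer $G$, the measure $\kappa_c$ is the sum of
a measure of mass at most $2/G$ and a measure whose density is bounded by a
constant $C(G)$ \emph{independent of $c$}.

Outside an event of probability $2/G$ we have $j_2>L_2/G$ and
$q:=\gcd(j_1,j_2)\le G$. Fix such a pair, write $j_a=qk_a$, and take integers
$b_1,b_2$ with $b_1k_1+b_2k_2=1$. The substitution $\nu_1=b_1y+k_2z$,
$\nu_2=b_2y-k_1z$ is an automorphism of $\BB^2$, and $j_1\nu_1+j_2\nu_2=qy$. For a
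given $y$, the difference $z'$ of two possible values of $z$ satisfies
\[
\|k_2\theta(z')\|<r/L_1,\qquad\|k_1\theta(z')\|<r/L_2.
\]
So each coordinate of $\theta(z')$ is within $r/(L_1k_2)$ of a multiple of $1/k_2$,
and within $r/(L_2k_1)$ of a multiple of $1/k_1$. These two distances add up to
less than $1/(k_1k_2)$. The two multiples therefore coincide in $\T$, and are zero
since $k_1,k_2$ are coprime. As $k_2>L_2/G^2$, we get
$z'\in B(G^2/(L_1L_2))$. The density of $y$ is then at most
\[
\frac{|B(G^2/(L_1L_2))|}{|B(r/(2L_1))|\cdot|B(r/(2L_2))|},
\]
which is bounded independently of $L_1,L_2$. Multiplication by $q$ increases this
bound by a factor of at most $G$, and the claim follows.

\subsubsection{}
Let $F_c(x)=\kappa_c\{y:x+y\notin\Om\}$. By the claim,
\[
|F_c(x+h)-F_c(x)|\le C(G)\,|\Om\triangle(\Om-h)|+2/G,
\]
so these functions are equicontinuous on $\BB$. A subsequence converges uniformly
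to a continuous function $F$, and $\int_\Om F\le\del\eta$ by \eqref{eq:inv}. Hence
the open set $\{F<\eta\}$ covers $\Om$ up to measure $\del$. If $\Om$ has full
measure, then $F=0$ and this set is all of $\BB$.

Let $x\in\Z$ and $F(x)<\eta$. Then $F_c(x)<\eta$ for infinitely many $c$. For such
a $c$, let $O$ be the set given by Lemma \ref{lem:open} for the index $m'$. Since
$\kappa_c$ is absolutely continuous, $x+j_1\nu_1+j_2\nu_2\notin O$ with probability
less than $\eta$. So for some $(\nu_1,\nu_2)\in\BB^2$ this happens for fewer than
$\eta L_1L_2$ pairs $(j_1,j_2)$. As $O$ is open, $\nu_1$ and $\nu_2$ can be replaced
by nonzero integers. Lemma \ref{lem:grid} now gives $cfe_x\in V+U_m$. This holds
for arbitrarily large $c$, whence $x\in S_m^*$.

It remains to let $O^*$ be the union of the sets $\{F<\eta\}$ obtained for
$\del=1,\frac12,\frac13,\dots$. \qed

\subsection{}
We will use the proposition through the following two consequences.

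\begin{cor}\label{cor:prec}
Let $A\sbt\N$ and $f\in\cE$. If $d(A\setminus S_m(f))=0$ for all $m$, then
$d(A\setminus S^*_m(f))=0$ for all $m$.
\end{cor}

\begin{proof}
We have $\rho\ge\rho_A$, so $\rho_A$ vanishes almost everywhere off $O^*$. Since
$O^*$ is open, $d(A\cap O^*)\ge\int_{O^*}\rho_A=d(A)$.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $A_m=S_m(1)\cap S_m(t)\cap\dots\cap S_m(t^m)$. If $\inf_md(A_m)>0$, then $\Lam$
is $1^+$-generating.
\end{cor}

\begin{proof}
The sets $A_m$ decrease, so $\rho_0=\inf_m\rho_{A_m}$ has positive integral. Let
$f$ be an algebraic polynomial and $h\in\Z$. The function $fe_h$ is a limit of
algebraic polynomials. Hence for each $m$ and all large $m'$,
\[
A_{m'}\sbt S_m(fe_h)=S_m(f)-h.
\]
It follows that $\Om$ contains, up to null sets, all integer translates of
$\{\rho_0>0\}$. As $\Z$ is dense in $\BB$, the set $\Om$ has full measure. By
Proposition \ref{prop:key}, $0\in S_m(f)$ for all $m$, that is,
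$f\in\overline V$. Now apply Lemma \ref{lem:baire}.
\end{proof}

\section{Perturbed sets of integers}\label{sec:pert}

\subsection{}
Let $\Lam=\{n+\al_n:n\in A\}$, where $A\sbt\N$ and $0\ne\al_n\to0$. The assumption
on $\al_n$ is used only in the next lemma, which takes the place of the iterated
differences in \cite{Ole97}, \cite{LT25}.

\begin{lem}\label{lem:diff}
Let $k\ge0$ and $m\ge1$. If $n\in A$ is sufficiently large, and
$n\in S^*_{m+k+1}(t^j)$ for all $0\le j<k$, then $n\in S_m(t^k)$.
\end{lem}

\begin{proof}
The functions
\[
r_n(t)=\frac{k!}{(2\pi i\al_n)^k}
\Big(e_{\al_n}(t)-\sum_{j<k}\frac{(2\pi i\al_nt)^j}{j!}\Big)
\]
tend to $t^k$ in the norm $[\,\cdot\,]_{m+1}$. So $(t^k-r_n)e_n\in U_{m+1}$ for
large $n$. Also, $r_ne_n$ is the sum of an element of $V$ and of $k$ scalar
multiples of the functions $t^je_n$, $j<k$. Each of these multiples lies in
$V+U_{m+k+1}$, however large the scalar is. By \eqref{eq:sum},
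$r_ne_n\in V+U_{m+1}$, and hence $t^ke_n\in V+U_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose the scales $N_l$ so that $d(A)>0$. We show by induction on $k\ge0$ that
$d(A\setminus S_m(t^k))=0$ for all $m$. If this is known for the exponents $j<k$,
then by Corollary \ref{cor:prec} the sets $A\setminus S^*_{m+k+1}(t^j)$, $j<k$,
have density zero. Lemma \ref{lem:diff} then gives the assertion for $k$.

Consequently $d(A_m)\ge d(A)$ for all $m$, and Corollary \ref{cor:transfer}
applies. \qed

\subsection{Proof of Theorem \ref{thm:primes}}

\subsubsection{}
We use the theorem of Green, Tao and Ziegler \cite{GT10}, \cite{GT12},
\cite{GTZ12}. Let $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$
otherwise. Let $\psi_1,\dots,\psi_s$ be fixed affine forms on $\Z^k$ with
nonnegative integer coefficients, whose linear parts are nonzero and pairwise
linearly independent. Then the average of $\prod_i\vartheta(\psi_i)$ over
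$\{1,\dots,N\}^k$ tends to $\prod_\ell\beta_\ell$. Here $\ell$ runs over the
primes, and $\beta_\ell$ is $(1-1/\ell)^{-s}$ times the proportion of points in
$(\Z/\ell\Z)^k$ where none of the forms vanishes.

Let $w\ge L$, let $W$ be the product of the primes up to $w$, and let $b\ge1$ be
coprime to $W$. With $\phi$ denoting Euler's function, put
\[
\Theta(y)=\frac1N\sum_{z=1}^N\prod_{j=1}^L\frac{\phi(W)}W\,
\vartheta\big(b+W(y+jz)\big),\qquad1\le y\le N.
\]
The theorem applies to the means of both $\Theta$ and $\Theta^2$. The factors
$\beta_\ell$ with $\ell\le w$ cancel the normalization. For $\ell>w$ we have
$\beta_\ell=1+O_L(\ell^{-2})$, as any two of the forms are independent modulo
$\ell$. So both means tend to limits of the form $1+O_L(1/w)$. By Chebyshev's
inequality, all $y\in\N$ outside a set of upper density $O_L(1/w)$ have the
property that
\begin{equation}\label{eq:gtz}
b+Wy+jWz\ \text{ is prime for }1\le j\le L,\text{ with some }z\ge1.
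\end{equation}

\subsubsection{}
Suppose that $f\in\cE$, and that each set $S_m(f)$ contains all large primes. We
claim that \emph{each set $S_m^*(f)$ contains $1$ and all large primes}.

Fix $m$, and take $\eta$ from Lemma \ref{lem:grid}. Let $q=1$, or let $q$ be a prime
greater than $2/\eta$. Given $c>0$, take $L_1\ge q$, $L_2$ and $m'$ from that
lemma. By Corollary \ref{cor:ap} and Lemma \ref{lem:rule} there is $L$, depending
only on $f$ and $m'$, such that \eqref{eq:gtz} implies $b+Wy\in S_{m'}(f)$ for
all large $y$.

Take $w\ge\max(q,L)$, and consider $\nu=W/q+Wy$, $y\in\N$. Then
\[
q+j\nu=b_j+Wjy,\qquad b_j=q+jW/q.
\]
The number $b_j$ is coprime to $W$, unless $q$ is a prime which divides $j$. When
$b_j$ is coprime to $W$, the set of $y$ with $q+j\nu\notin S_{m'}(f)$ has upper
density $O_L(j/w)$. If $w$ is large, there is therefore a single $y$ for which
$q+j\nu\in S_{m'}(f)$ for all such $j\le L_1+L_2$.

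For prime $q$, at most $2L_1L_2/q<\eta L_1L_2$ pairs $(j_1,j_2)$ have their sum
divisible by $q$. So Lemma \ref{lem:grid} applies with $x=q$ and
$\nu_1=\nu_2=\nu$, and gives $cfe_q\in V+U_m$. Since $c$ is arbitrary, the claim
is proved.

\subsubsection{}
The claim and Lemma \ref{lem:diff} imply, by induction on $k$, that each set
$S^*_m(t^k)$ contains $1$ and all large primes. Hence $t^ke_1\in\overline V$ for
all $k$. If $f$ is an algebraic polynomial, then by expanding $fe_{-1}$ in its
Taylor series we obtain $f\in\overline V$. Lemma \ref{lem:baire} completes the
proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Choose increasing integers $M_k\ge2^{k+2}$, $k\ge0$, such that
$\omega(N)\le2^{-k-2}$ for $N\ge M_k$. Let $B_k$ be the set of odd multiples of
$2^k$ in $[1,M_{k+1}]$, and $A=\bigcup_kB_k$. For $M_k\le N\le M_{k+1}$ we have
\[
\#(A\cap[1,N])\ge2^{-k-1}N-1\ge\omega(N)N.
\]

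Suppose that $Q=\sum_{n\in A}c_ne_n$ is a trigonometric polynomial, and that
$|Q|\le1$ on a subset of $\T$ of measure $3/4$. The difference
$Q(t)-Q(t+2^{-k-1})$ has spectrum in the finite set $B_0\cup\dots\cup B_k$, has
coefficients $2c_n$ on $B_k$, and is bounded by $2$ on a set of measure $1/2$. A
nonzero polynomial has finitely many zeros, so by compactness
\begin{equation}\label{eq:ck}
\sum_{n\in B_k}|c_n|\le C_k,
\end{equation}
where $C_k\ge1$ does not depend on $Q$. Take $\beta_k>0$ with
$4\pi\sum_k\beta_kC_k\le1/10$, and let $\al_n=\beta_k$ for $n\in B_k$.

Assume that $\Lam=\Z\cup\{n+\al_n:n\in A\}$ admits a generator in $L^p(\R)$,
$p\le2$, and let $w$ be its inverse Fourier transform. By the Hausdorff--Young
inequality, every function in $C_c^\infty(\R)$ is a limit in measure of functions
$wP$, $P\in V$. Hence $w\ne0$ a.e., and $V$ is dense for convergence in measure on
$[0,3]$. Approximate $\one_{[2,3]}$ and pass to the differences $P(t+1)-P(t)$,
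which have no integer frequencies. We obtain polynomials
$P=\sum_{n\in A}c_ne_{n+\al_n}$ that tend in measure to $0$ on $[0,1]$ and to $1$
on $[1,2]$.

Consider one of them for which $|P|\le1/4$ on a set $E\sbt[0,1]$ of measure $3/4$.
Put $Q=\sum c_ne_n$ and $K=\max_kC_k^{-1}\sum_{n\in B_k}|c_n|$. Then
$|P-Q|\le K/10$ on $[0,2]$. Applying \eqref{eq:ck} to a multiple of $Q$ gives
$K\le1/4+K/10$, so $K<1/3$. Since $Q$ is periodic,
\[
|P(t+1)|\le|P(t)|+K/5<1/2,\qquad t\in E.
\]
This is incompatible with convergence to $1$ on $[1,2]$. \qed

\section{General sets of positive density}\label{sec:gen}

\subsection{Proof of Theorem \ref{thm:nil}}
In this proof $I$ denotes an open interval with rational endpoints. For
$\xi\in\Xi$, let $\Sigma'(\xi)$ be the set of $s\in\R$ such that for every
$I\ni s$ and every $L$ there is $\nu\in\N$ with
\begin{equation}\label{eq:meet}
\xi\cap(I+j\nu)\ne\emptyset,\qquad1\le j\le L.
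\end{equation}
This is a closed set which depends on $\xi$ in a Borel way. Let $E$ be the
shift-invariant Borel set of those $\xi$ for which $\Sigma'(\xi)$ is not locally
finite.

Given an ergodic measure on $\Xi$, let $\Sigma(\xi)$ be the set of $s$ such that,
for each $I\ni s$, the event $\{\xi\cap I\ne\emptyset\}$ has positive conditional
probability given $\cZ$. This set is $\cZ$-measurable and almost surely contains
$\xi$. By Lemma \ref{lem:aprec} it is almost surely contained in $\Sigma'(\xi)$. So
an ergodic measure which vanishes on $E$ is nil-covered. It remains to prove that
if $\mu(E)>0$ for a limit measure $\mu$ of $\Lam$, then $\Lam$ is
$1^+$-generating.

We claim that for $\xi\in E$, an algebraic polynomial $f$, and any $m$, there is a
neighborhood of $\xi$ such that $n\in S_m(f)$ whenever $\Lam-n$ lies in it. The set
$\Sigma'(\xi)$ has a finite accumulation point. By the Hahn--Banach theorem and
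the analyticity of $s\mapsto e_s$, the function $f$ is approximable in each norm
$[\,\cdot\,]_m$ by combinations of the exponentials $e_s$, $s\in\Sigma'(\xi)$. So it
suffices to check the claim with such an $e_s$ in place of $f$.

By Corollary \ref{cor:ap} and Lemma \ref{lem:rule} there is $P$, with spectrum in
some set $\{1,\dots,L\}$, such that $e_s(1-P_\nu)\in U_{m+1}$ for all $\nu\in\N$.
Take $I\ni s$ so short that $\|P\|_{A^1}[e_s-e_{s'}]_{m+1}<4^{-m-1}$ for $s'\in I$,
and then take $\nu$ as in \eqref{eq:meet}. This condition defines an open
neighborhood of $\xi$. If $\Lam-n$ satisfies it, then
$e_{n+s}P_\nu\in V+U_{m+1}$, and so $n\in S_m(e_s)$. This proves the claim.

Thus for each $m$ there is an open set $O\supset E$ such that $\Lam-n\in O$ implies
$n\in A_m$. With scales $N_l$ that define $\mu$, we get
$d(A_m)\ge\mu(O)\ge\mu(E)>0$, and Corollary \ref{cor:transfer} applies. \qed

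\subsection{Proof of Theorem \ref{thm:weyl}}
Take $\Lam=A$, $f=1$, and scales $N_l$ along which the hypothesis holds. It says
that $\rho_A$ is the constant $\del$. Since $A\sbt S_m(1)$ for all $m$, the set
$\Om$ has full measure. By Proposition \ref{prop:key}, $e_n\in\overline V$ for all
$n\in\Z$, and the second part of Lemma \ref{lem:baire} applies. \qed

\subsection{Remarks}\label{sec:rem}

1. Let $\Lam$ be uniformly discrete with bounded gaps, and suppose that the
translation flow on its orbit closure is uniquely ergodic and weakly mixing. The
invariant measure is then weakly mixing for the shift by $1$ as well. It is
therefore the only limit measure of $\Lam$, and its pro-nilfactor is trivial. It
is not nil-covered, because a fixed countable set almost surely misses $\xi$.
Hence $\Lam$ is $1^+$-generating. By \cite{Sol97} this applies to primitive
self-similar tilings whose inflation factor is not a Pisot number. For example,
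the substitution $a\mapsto abbb$, $b\mapsto a$, with tile lengths
$(1+\sqrt{13})/2$ and $1$, gives an explicit $1^+$-generating set with two gap
lengths.

2. The generators in \cite{LT25} are nonnegative. Our argument shows that the
generators form a residual subset of $\bigcap_{1<p<\infty}L^p(\R)$, but it does
not produce a nonnegative one.

3. We do not obtain a characterization of all $p$-generating sets. The converse of
Theorem \ref{thm:nil} is false, since limit measures do not detect the
perturbations in Theorem \ref{thm:main}. The two theorems together suggest a
question: if two uniformly discrete sequences of positive upper density satisfy
$0\ne\lam_n-\lam'_n\to0$, must one of them be $1^+$-generating? Theorem
\ref{thm:main} is the case where one of the two consists of integers.

\begin{thebibliography}{BFLT26}

\bibitem[AO96]{AO96}
A. Atzmon, A. Olevskii, Completeness of integer translates in function spaces on
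$\R$. J. Approx. Theory \textbf{87} (1996), 291--327.

\bibitem[BHK05]{BHK05}
V. Bergelson, B. Host, B. Kra, Multiple recurrence and nilsequences.
Invent. Math. \textbf{160} (2005), 261--303.

\bibitem[BFLT26]{BFLT26}
S. Bertolini, E. Florit-Simon, L. Liehr, M. A. Taylor, Universal completeness of
exponentials. Preprint, arXiv:2609.20805.

\bibitem[BOU06]{BOU06}
J. Bruna, A. Olevskii, A. Ulanovskii, Completeness in $L^1(\R)$ of discrete
translates. Rev. Mat. Iberoam. \textbf{22} (2006), 1--16.

\bibitem[FLT26]{FLT26}
D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\R)$.
Preprint, arXiv:2610.18709.

\bibitem[FOSZ14]{FOSZ14}
D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, Unconditional structures of
translates for $L_p(\R^d)$. Israel J. Math. \textbf{203} (2014), 189--209.

\bibitem[GT10]{GT10}
B. Green, T. Tao, Linear equations in primes.
Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

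\bibitem[GT12]{GT12}
B. Green, T. Tao, The M\"obius function is strongly orthogonal to nilsequences.
Ann. of Math. (2) \textbf{175} (2012), 541--566.

\bibitem[GTZ12]{GTZ12}
B. Green, T. Tao, T. Ziegler, An inverse theorem for the Gowers
$U^{s+1}[N]$-norm. Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem[HK05]{HK05}
B. Host, B. Kra, Nonconventional ergodic averages and nilmanifolds.
Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem[HK18]{HK18}
B. Host, B. Kra, Nilpotent structures in ergodic theory.
American Mathematical Society, 2018.

\bibitem[KO01]{KO01}
G. Kozma, A. Olevskii, Menshov representation spectra.
J. Anal. Math. \textbf{84} (2001), 361--393.

\bibitem[Lei05]{Lei05}
A. Leibman, Pointwise convergence of ergodic averages for polynomial sequences of
translations on a nilmanifold. Ergodic Theory Dynam. Systems \textbf{25} (2005),
201--213.

\bibitem[Lei10]{Lei10}
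A. Leibman, Orbit of the diagonal in the power of a nilmanifold.
Trans. Amer. Math. Soc. \textbf{362} (2010), 1619--1658.

\bibitem[Lev25]{Lev25}
N. Lev, Completeness of uniformly discrete translates in $L^p(\R)$.
J. Anal. Math. \textbf{155} (2025), 391--400.

\bibitem[LT25]{LT25}
N. Lev, A. Tselishchev, Completeness of sparse, almost integer and finite local
complexity sequences of translates in $L^p(\R)$. Preprint, arXiv:2502.10041.

\bibitem[Loe75]{Loe75}
P. A. Loeb, Conversion from nonstandard to standard measure spaces and
applications in probability theory. Trans. Amer. Math. Soc. \textbf{211} (1975),
113--122.

\bibitem[NO09]{NO09}
S. Nitzan, A. Olevskii, Quasi-frames of translates.
C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 739--742.

\bibitem[Ole97]{Ole97}
A. Olevskii, Completeness in $L^2(\R)$ of almost integer translates.
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 987--991.

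\bibitem[OU16]{OU16}
A. Olevskii, A. Ulanovskii, Functions with disconnected spectrum: sampling,
interpolation, translates. American Mathematical Society, 2016.

\bibitem[OU18]{OU18}
A. Olevskii, A. Ulanovskii, Discrete translates in $L^p(\R)$.
Bull. Lond. Math. Soc. \textbf{50} (2018), 561--568.

\bibitem[PS71]{PS71}
C. Pugh, M. Shub, Ergodic elements of ergodic actions.
Compositio Math. \textbf{23} (1971), 115--122.

\bibitem[Sol97]{Sol97}
B. Solomyak, Dynamics of self-similar tilings.
Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738.

\bibitem[Sze12]{Sze12}
B. Szegedy, On higher order Fourier analysis. Preprint, arXiv:1203.2260.

\bibitem[TZ10]{TZ10}
T. Tao, T. Ziegler, The inverse conjecture for the Gowers norm over finite fields
via the correspondence principle. Anal. PDE \textbf{3} (2010), 1--20.

\bibitem[Var59]{Var59}
P. Varnavides, On certain sets of positive density.
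J. London Math. Soc. \textbf{34} (1959), 358--360.

\bibitem[Zie05]{Zie05}
T. Ziegler, A non-conventional ergodic theorem for a nilsystem.
Ergodic Theory Dynam. Systems \textbf{25} (2005), 1357--1370.

\bibitem[Zie07]{Zie07}
T. Ziegler, Universal characteristic factors and Furstenberg averages.
J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}
\end{document}
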